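\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of the hyperbolic $L^4$ estimate on $\R\times\T$]
{A short proof of the sharp $L^4$ Strichartz estimate for the hyperbolic
Schr\"odinger equation on $\R\times\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page, self-contained proof of the estimate
\[
\|e^{it(\partial_{x_1}^2-\partial_{x_2}^2)}\phi\|_{L^4([0,1]\times\R\times\T)}
\lesssim\|\phi\|_{L^2(\R\times\T)}
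\]
of Deng, Fan and Zhao. It consists of one Cauchy--Schwarz inequality, applied
first on $\R$ and then on $\Z$. No semi-algebraic geometry is needed, and the
only set whose measure is estimated is an interval. A few more lines give the
global-in-time $\ell^8L^4$ estimate that those authors predicted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and Motivations}

This note concerns the linear hyperbolic Schr\"odinger equation on the cylinder,
\begin{equation}\label{eq:linear}
\begin{cases}
i\partial_tu+\square u=0,\qquad \square=\partial_{x_1}^2-\partial_{x_2}^2,\\
u(0)=\phi\in L^2(\R\times\T),
\end{cases}
\end{equation}
with $\T=\R/\Z$. Its solution is written $u(t)=e^{it\square}\phi$.

For the elliptic equation on $\R\times\T$, Takaoka and Tzvetkov \cite{TT} proved
that $L^2$ data give solutions in $L^4_{t,x}$ locally in time. Barron, Christ and
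Pausader \cite{BCP} later found the global-in-time form of this estimate. On
$\T^2$, data of frequency at most $N$ suffer a loss, whose sharp size is
$(\log N)^{1/4}$ for the elliptic equation \cite{HK} and $N^{1/4}$ for the
hyperbolic one \cite{Wang}.

The argument of \cite{TT} rests on the measure of a thin annulus in
$\R\times\Z$. For \eqref{eq:linear} the annulus becomes a neighborhood of a
hyperbola, whose measure diverges logarithmically, and one obtains an estimate
with a loss; see Ba\c{s}ako\u{g}lu, Sun, Tzvetkov and Wang \cite{BSTW}. Deng, Fan
and Zhao \cite{DFZ} removed the loss. They cut the set of interacting frequencies
into two regions by a quartic inequality, refine one region by sectors, and pair
the four Fourier factors differently on the two regions. This leaves two families
of planar sets. A lemma on semi-algebraic sets from \cite{DWWZ} reduces their
measures in $\R\times\Z$ to areas and lengths of sections, which are then bounded
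case by case. The same scheme was recently adapted to the Zakharov--Kuznetsov
equation in \cite{BHWY}.

A different approach is due to Yang \cite{Yang}, who lifts subcritical estimates
on tori to global critical estimates on waveguides by means of wave packets, the
pseudoconformal transformation and a bootstrap on the best constant. The main
theorems of \cite{Yang} are stated for the elliptic equation. The lifting step
asks only for a short-time bound in the remaining variables, so it may well apply
to \eqref{eq:linear} too; we have not checked this.

Our purpose is to show that the theorem of \cite{DFZ} needs none of these tools.
As in \cite{Yang}, the two directions are treated separately, but here each of
them costs only one application of the Cauchy--Schwarz inequality.

\subsection{Statement of main results}

The first statement is \cite[Theorem 1.1]{DFZ}. Our contribution is its proof.

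\begin{theorem}[Sharp $L^4$ Strichartz estimate]\label{thm:local}
For every $\phi\in L^2(\R\times\T)$,
\[
\|e^{it\square}\phi\|_{L^4_{t,x}([0,1]\times\R\times\T)}
\lesssim\|\phi\|_{L^2(\R\times\T)}.
\]
\end{theorem}

\begin{remark}
Several ingredients of the proof are borrowed. The expansion of the $L^4$ norm
over parallelograms of frequencies, against a band-limited time weight, is
standard; compare \cite{HK,DFZ}. So is the use of Cauchy--Schwarz to reduce a
multilinear form to an integral of its kernel \cite{Tao}. The idea of letting the
pairing of the four factors depend on the region is taken from \cite{DFZ}. A
splitting according to which of two frequency differences is larger was used on
$\T$ by Adekoya and Albert \cite[Lemma 3.3]{AA}.

What we add is to choose the pairing \emph{separately in each coordinate}. In the
continuous coordinate this gains a factor $(1+|mn|)^{-1/2}$, where $m,n$ are the
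differences of the periodic frequencies. That gain is just enough to repeat the
argument in the discrete coordinate.
\end{remark}

The method also proves the estimate proposed in \cite[Remark 1.2]{DFZ}, which is
the hyperbolic counterpart of the theorem of \cite{BCP}.

\begin{theorem}[Global-in-time estimate]\label{thm:global}
For every $\phi\in L^2(\R\times\T)$,
\[
\Big(\sum_{\gamma\in\Z}
\|e^{it\square}\phi\|_{L^4_{t,x}([\gamma,\gamma+1]\times\R\times\T)}^8\Big)^{1/8}
\lesssim\|\phi\|_{L^2(\R\times\T)}.
\]
\end{theorem}

\subsection{Organization of the rest of this paper}

Section \ref{sec:local} contains the whole proof of Theorem \ref{thm:local}.
Section \ref{sec:global} changes the time weight to obtain Theorem
\ref{thm:global}. Section \ref{sec:summary} discusses the scope of the method.

\subsection{Notations}

The relation $A\lesssim B$ means $A\le CB$ with an absolute constant $C$. We put
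$e(z)=e^{2\pi iz}$ and define all Fourier transforms with this character, so that
they are unitary. Integrals over $\Z$ are taken with respect to counting measure,
and $|E|$ is the Lebesgue measure of $E\subset\R$.

\section{Sharp Strichartz estimate: Proof of Theorem \ref{thm:local}}
\label{sec:local}

Let $G$ be $\R$ or $\Z$. For non-negative measurable functions $K$ on $G^2$ and
$f_1,\dots,f_4$ on $G$, set
\begin{gather*}
\Lambda_K(f_1,f_2,f_3,f_4)=\int_{G^3}K(a,b)\,
f_1(\xi)f_2(\xi+a)f_3(\xi+b)f_4(\xi+a+b)\dd\xi\dd a\dd b,\\
M(K)=\sup_{a\in G}\int_{|b|\le|a|}K(a,b)\dd b .
\end{gather*}

\begin{lemma}\label{lem:CS}
If $K(a,b)=K(b,a)$, then
$\Lambda_K(f_1,f_2,f_3,f_4)\le2M(K)\prod_{j=1}^4\|f_j\|_{L^2(G)}$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, the region $|b|\le|a|$ contributes at most
\[
\Big(\int_{|b|\le|a|}K\,f_1(\xi)^2f_2(\xi+a)^2\dd\xi\dd a\dd b\Big)^{1/2}
\Big(\int_{|b|\le|a|}K\,f_3(\xi)^2f_4(\xi+a)^2\dd\xi\dd a\dd b\Big)^{1/2},
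\]
where $\xi+b$ has been renamed $\xi$ in the second factor. Now $b$ occurs only in
$K=K(a,b)$. Integrating in $b$, then in $a$, then in $\xi$ gives the bound
$M(K)\prod_j\|f_j\|_{L^2}$. For the region $|a|\le|b|$, exchange $a$ with $b$ and
$f_2$ with $f_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By density we may assume that the functions $g_k=\widehat\phi(\cdot,k)$,
$k\in\Z$, belong to $C_c^\infty(\R)$ and that only finitely many are nonzero. Put
$f_k=|g_k|$ and $c(k)=\|f_k\|_{L^2(\R)}$, so that $\|c\|_{\ell^2}=\|\phi\|_{L^2}$.
The solution is
\[
u(t,x)=\sum_{k\in\Z}\int_\R
e\big(x_1\xi+x_2k-2\pi t(\xi^2-k^2)\big)\,g_k(\xi)\dd\xi .
\]
Since $\xi^2-(\xi+a)^2-(\xi+b)^2+(\xi+a+b)^2=2ab$, Plancherel's theorem applied
to $|u(t)|^2$ gives
\[
\|u(t)\|_{L^4_x}^4=\sum_{k,m,n\in\Z}\int_{\R^3}e\big(-4\pi t(ab-mn)\big)\,
g_k(\xi)\,\overline{g_{k+m}(\xi+a)}\;\overline{g_{k+n}(\xi+b)}\,
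g_{k+m+n}(\xi+a+b)\dd\xi\dd a\dd b .
\]
Integrating against a weight $0\le W\in L^1(\R)$ and taking absolute values, we
get
\begin{equation}\label{eq:expand}
\int_\R W(t)\|u(t)\|_{L^4_x}^4\dd t
\le\sum_{k,m,n\in\Z}\Lambda_{K_{m\cdot n}}(f_k,f_{k+m},f_{k+n},f_{k+m+n}),
\end{equation}
where $K_\mu(a,b)=|\widehat W(4\pi(ab-\mu))|$ for $\mu\in\R$.

Take $W=\varphi$, where $\varphi(t)=2(\sin t/t)^2$. Then $\varphi\ge1$ on
$[0,1]$, and $\widehat\varphi(\tau)=2\pi(1-\pi|\tau|)_+$, so that
$K_\mu(a,b)\le2\pi\one_{|ab-\mu|\le1}$. Also let $L(m,n)=(1+|mn|)^{-1/2}$ on
$\Z^2$. The kernels $K_\mu$ and $L$ are symmetric, and Proposition
\ref{prop:kernels} below shows that
\begin{equation}\label{eq:two}
M(K_\mu)\lesssim(1+|\mu|)^{-1/2},\qquad M(L)\lesssim1 .
\end{equation}
Apply Lemma \ref{lem:CS} with $G=\R$ to each term of \eqref{eq:expand}, and then
with $G=\Z$ to the resulting sum:
\begin{equation}\label{eq:finish}
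\int_\R W(t)\|u(t)\|_{L^4_x}^4\dd t
\lesssim\sum_{k,m,n\in\Z}\frac{c(k)c(k+m)c(k+n)c(k+m+n)}{(1+|mn|)^{1/2}}
=\Lambda_L(c,c,c,c)\lesssim\|\phi\|_{L^2}^4 .
\end{equation}
As $W\ge\one_{[0,1]}$, the theorem follows.
\end{proof}

\begin{proposition}\label{prop:kernels}
For $a,\mu\in\R$, let $E=\{b\in\R:|b|\le|a|,\ |ab-\mu|\le1\}$. Then
\[
|E|\le4(1+|\mu|)^{-1/2}.
\]
Moreover, $\sum_{|n|\le|m|}(1+|mn|)^{-1/2}\le5$ for every $m\in\Z$.
\end{proposition}

\begin{proof}
We may assume that $a\ne0$ and that $E$ is not empty. The two conditions defining
$E$ confine $b$ to intervals of lengths $2|a|$ and $2/|a|$, and together they
force $|\mu|\le1+a^2$. Thus, with $R=\max(1,|a|)$,
\begin{equation}\label{eq:interval}
|E|\le2\min(|a|,|a|^{-1}),\qquad 1+|\mu|\le4R^2 .
\end{equation}
Hence $|E|\le2/R\le4(1+|\mu|)^{-1/2}$. The sum equals $1$ if $m=0$, and otherwise
it is at most $1+2|m|^{-1/2}\sum_{n=1}^{|m|}n^{-1/2}\le5$.
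\end{proof}

\section{Global-in-time estimate: Proof of Theorem \ref{thm:global}}
\label{sec:global}

Above we used that $\widehat W$ is bounded and compactly supported. Boundedness
can be relaxed to square integrability, and this gives the global estimate.

\begin{proof}[Proof of Theorem \ref{thm:global}]
Take $\phi$ in the same dense class as before. By duality in $\ell^2(\Z)$, it is
enough to show that
\begin{equation}\label{eq:dual}
\sum_{\gamma\in\Z}d_\gamma\int_\gamma^{\gamma+1}\|u(t)\|_{L^4_x}^4\dd t
\lesssim\|\phi\|_{L^2}^4
\end{equation}
for every finitely supported sequence $d_\gamma\ge0$ with
$\sum_\gamma d_\gamma^2=1$. The left side is at most
$\int W(t)\|u(t)\|_{L^4_x}^4\dd t$, where now
\[
W(t)=\sum_\gamma d_\gamma\,\varphi(t-\gamma),\qquad
\widehat W(\tau)=\widehat\varphi(\tau)\sum_\gamma d_\gamma\,e(-\gamma\tau).
\]
The function $\widehat W$ vanishes outside $[-\frac12,\frac12]$, and Parseval's
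identity on that interval gives $\|\widehat W\|_{L^2}\le2\pi$.

We check \eqref{eq:two} for the new kernel
$K_\mu(a,b)=|\widehat W(4\pi(ab-\mu))|$, which still vanishes when $|ab-\mu|>1$.
Let $E$ and $R$ be as in Proposition \ref{prop:kernels} and its proof. Again we
may assume that $a\ne0$ and that $E$ is not empty. By Cauchy--Schwarz and
\eqref{eq:interval},
\[
\int_{|b|\le|a|}K_\mu(a,b)\dd b
\le|E|^{1/2}\,\|K_\mu(a,\cdot)\|_{L^2(\R)}
\lesssim\Big(\frac{|E|}{|a|}\Big)^{1/2}
\lesssim\frac1R\lesssim(1+|\mu|)^{-1/2}.
\]
So \eqref{eq:two} holds. Together with \eqref{eq:expand} it yields
\eqref{eq:finish} for this weight, and \eqref{eq:dual} follows.
\end{proof}

\section{Summary and Open problems}\label{sec:summary}

Both theorems come from Lemma \ref{lem:CS}, the length of an interval, and the
bound $\sum_{n\le N}n^{-1/2}\le2\sqrt N$. The dispersion in $x_2$ enters only
through the size of $\mu=mn$, and its sign plays no role.

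To make this precise, replace $\xi^2-k^2$ by $\xi^2-\omega(k)$, where
$\omega:\Z\to\R$. Suppose that for some $\delta>0$ the second differences
$\omega(k+1)-2\omega(k)+\omega(k-1)$ are all at least $\delta$, or all at most
$-\delta$. In \eqref{eq:expand} the product $mn$ is then replaced by
\[
\mu=\tfrac12\big(\omega(k)-\omega(k+m)-\omega(k+n)+\omega(k+m+n)\big).
\]
Up to sign, $2\mu$ is a sum of $|mn|$ second differences, so
$|\mu|\ge\delta|mn|/2$. Therefore \eqref{eq:finish} and both theorems remain
true, with constants depending only on $\delta$. The choice $\omega(k)=-k^2$
recovers the elliptic estimates of \cite{TT} and \cite{BCP}. The choice
$\omega(k)=\pm|k|^{\alpha}$ with $\alpha>2$ covers the higher-order fractional
operators studied by Corcho and Mallqui \cite{CM}.

The argument does depend on the exponent $4$, and on the dispersion relation
being a function of $\xi$ plus a function of $k$. The Zakharov--Kuznetsov relation
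$\xi(\xi^2+k^2)$ is not of this form, and we do not know whether the estimate of
\cite{BHWY} has a comparably short proof. The question raised in \cite{DFZ} of
large-data global well-posedness for the cubic hyperbolic equation is not
addressed here.

\end{document}
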